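\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{observation}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem{problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Wout}{W_{\mathrm{out}}}
\newcommand{\Win}{W_{\mathrm{in}}}

\title{Maker's Surplus and its Sharp Asymptotics\\ on Almost Disjoint Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a discrepancy game, Maker and Breaker take turns claiming the points of a
hypergraph. The \emph{surplus} is the largest lead that Maker can force on some
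hyperedge. For $N$ hyperedges of size $k$, the Erd\H{o}s--Selfridge method bounds
it by about $\sqrt{2k\ln N}$. This bound depends on the size of the whole board,
whereas one expects the answer to depend on local parameters.

We determine the surplus of $k$-uniform, $r$-regular hypergraphs in which two
hyperedges share at most one point. If the hypergraph has size $n$ and
$k\ge\ln^4 n$, then the surplus lies between $\sqrt{2k\ln r}-O(\sqrt k)$ and
$\sqrt{2k\ln r+4k\ln\ln n}+O(\sqrt k)$. It is therefore $(1+o(1))\sqrt{2k\ln r}$
whenever $r$ grows faster than every power of $\ln n$. The deciding parameter is
the degree $r$ of a point. The number of hyperedges, and the dependency degree
$k(r-1)$ of the Local Lemma, both predict too large a value in general.

In particular, the surplus of a projective plane of order $q$ is
$\sqrt{2q\ln q}\pm O(\sqrt q)$. For the degree game on $N$-vertex graphs of at
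least polylogarithmic maximum degree $d$, we lower the bound from
$O(\sqrt{d\log N})$ to $O(\sqrt{d\log\log N})$. In this last case our bound does
not match the known lower bounds.
\end{abstract}

\section{Introduction}

Discrepancy measures how evenly a two-colouring can split every member of a family
of sets. In the game version, two opponents build the colouring. Maker and Breaker
alternately claim the \emph{points} of a hypergraph, and Maker wants to get far
ahead on one of its hyperedges, which we call \emph{lines}. Following
Beck~\cite{BeckSurplus}, we call the largest lead that Maker can force the
\emph{surplus}.

The standard upper bound comes from the potential method of Erd\H{o}s and
Selfridge~\cite{ES,Szekely,AKSS}. With $N$ lines of size $k$, Breaker keeps all
leads below about $\sqrt{2k\ln N}$. This is a global bound: it charges Breaker for
every line, however little the lines interact. If the lines are disjoint, for
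instance, then Breaker answers each move in the same line, and Maker never leads
by more than one. There are three natural candidates for the quantity that
belongs inside the logarithm:

$1)$ The number $N$ of lines, as in the union bound for a random colouring.

$2)$ The number of lines that meet a given line, as in the Local Lemma~\cite{EL}.
The search for a game version of the Local Lemma is a central theme of Beck's
work~\cite{BeckBook,BeckSurplus}.

$3)$ The number $r$ of lines through a point. This parameter controls ordinary
discrepancy, by the Beck--Fiala theorem~\cite{BF}.

\smallskip
We study this question for \emph{almost disjoint} hypergraphs, where two lines
share at most one point. This class contains the rows and columns of a grid, the
lines of finite geometries, and the stars of a graph. For regular members of the
class the second candidate equals $k(r-1)$. The second and third candidates then
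predict different constants when $r$ is a power of $k$, and different orders of
magnitude when $r=k^{o(1)}$.

\subsection{Surplus and results}

We show that the third candidate is the right one, including the constant, unless
$r$ is very small or the board is very large. Let $n$ be the number of points plus
the number of lines. Our results form three groups, each with its own section.

\subparagraph{A: Results for Maker.}
Suppose that a random colouring gives a fixed line a lead of at least $t$ with
probability greater than $1/r$. We show that Maker can then force a lead of
$t-\sqrt k$. This gives the lower bound $\sqrt{2k\ln r}-3\sqrt k$
(Theorem~\ref{thm:maker}).

\subparagraph{B: Results for Breaker.}
Our main contribution is a matching strategy for Breaker. If $k\ge\ln^4 n$, then
he keeps all leads below $\sqrt{2k\ln(r\ln^2 n)}+O(\sqrt k)$
(Theorem~\ref{thm:breaker}). A line whose lead becomes large takes over its free
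points. The difficulty is to protect such a line from then on without harming the
many lines that cross it.

\subparagraph{C: Results for regular boards and graphs.}
Together, the two bounds determine the surplus of every regular board in our
range. They give it up to a constant factor if $r\ge\ln n$, up to a factor
$1+o(1)$ if $\ln r/\ln\ln n\to\infty$, and up to an additive $O(\sqrt k)$ if
$\ln r\ge(\ln\ln n)^2$. Table~\ref{tab:results} lists examples.

\emph{Commentary on small degrees:}
We do not settle the case of bounded $r$. For the row-column game on a $q\times q$
grid, where $r=2$, we improve Sz\'ekely's bound $O(\sqrt{q\log q})$~\cite{Szekely}
to $O(\sqrt{q\log\log q})$. A factor $\sqrt{\log\log q}$ still separates this from
Beck's lower bound $\Omega(\sqrt q)$~\cite{Beck94}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l|l}
Board & Upper bound from \cite{AKSS} & This paper & Source\\\hline
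Projective plane of order $q$ & $(1+o(1))\sqrt{4q\ln q}$
 & $\sqrt{2q\ln q}\pm O(\sqrt q)$ & Cor.~\ref{cor:boards}\\
$\mathbb F_q^2$ with $\lceil q^\alpha\rceil$ directions
 & $(1+o(1))\sqrt{2(1+\alpha)q\ln q}$
 & $\sqrt{2\alpha q\ln q}\pm O_\alpha(\sqrt q)$ & Cor.~\ref{cor:boards}\\
$[k]^d$ with $\ln k\le d\le k^{1/5}$ & $O(\sqrt{kd\ln k})$
 & $\Theta(\sqrt{k\ln d})$ & Cor.~\ref{cor:boards}\\
Graph, $N$ vertices, degree $d$ & $O(\sqrt{d\ln N})$
 & $O(\sqrt{d\ln\ln N})$ & Cor.~\ref{cor:graphs}
\end{tabular}
\caption{Bounds on Maker's lead. In the first three rows we prove both an upper
and a lower bound. The last row is an upper bound, for $d\ge16\ln^4N$.}
\label{tab:results}
\end{table}

\section{Preliminaries and related work}

Let $H=(V,\F)$ be a finite hypergraph with points $V$ and lines $\F$, and let
$n=|V|+|\F|\ge3$. The \emph{degree} of a point is the number of lines that contain
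it. We call $H$ \emph{$k$-uniform} if all lines have $k$ points, and
\emph{$r$-regular} if all points have degree $r$. Implied constants are absolute
unless a subscript says otherwise.

Maker and Breaker alternately claim one free point, and Maker starts. The
\emph{lead} of a line is its number of Maker's points minus its number of
Breaker's points. The \emph{surplus} $S(H)$ is the largest $s$ such that Maker can
force some line to have lead at least $s$ at some moment. Our upper bounds hold at
all moments and our lower bounds hold in the final position. So nothing changes if
one scores only the final position.

\begin{problem}\label{prob:surplus}
Determine the asymptotic value of $S(H)$ for almost disjoint, $k$-uniform,
$r$-regular hypergraphs $H$.
\end{problem}

\subsection{Discrepancy games}

\subparagraph{Related work on general boards.}
Alon, Krivelevich, Spencer and Szab\'o~\cite{AKSS} show that on any $k$-uniform
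hypergraph a player can finish with $k/2\pm\sqrt{k\ln(2|\F|)/2}$ points of every
line. Their guarantee is two-sided, whereas we only bound Maker's lead. Mao, Wei
and Yang~\cite{MWY} recently treated the biased version. Beck~\cite{BeckBook}
finds exact thresholds for several games where Maker needs all of a winning set,
or a fixed proportion above one half. In those games the degree is exponential in
$k$, so that $\ln r$ and $\ln(kr)$ are asymptotically equal. We are not aware of
an earlier asymptotic answer to Problem~\ref{prob:surplus} for
$2\le r\le k^{O(1)}$.

\subparagraph{Related work on the degree game.}
In the \emph{degree game} on a simple graph, the points are the edges and the
lines are the stars of the vertices, so $r=2$. On $K_{q,q}$ this is the row-column
game. The gap between the bounds of Beck~\cite{Beck94} and
Sz\'ekely~\cite{Szekely} for this game is pointed out in Krivelevich's
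survey~\cite{Kriv}. For $d$-regular graphs of unrestricted size, the classical
pairing strategy gives Breaker about $d/4$ edges at every vertex.
Gy\H{o}rffy~\cite{Gyorffy} improves this to $\lfloor d/3\rfloor$ for special graphs
such as hypercubes. Chen, Chen and Yang~\cite{CCY} obtain $d/3-o(d)$ for all
graphs. Those results concern much larger boards than ours, and they allow leads
that are linear in $d$.

\subsection{Tools}

\subparagraph{Earlier ideas that we use.}
Both players choose points greedily with respect to a potential, as
in~\cite{ES}. Maker's strategy adapts Beck's weak win criterion~\cite{Beck81},
where the loss per round is bounded through the number of lines containing two
given points. Breaker's strategy has the shape of Beck's decomposition into a big
game and a small game~\cite{BeckBook}. Our Lemma~\ref{lem:outer} is a discrepancy
version of his big game. The geometric levels in our small game are modelled on
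the analysis of cup games, where one tracks the total fill of the fullest cups at
every scale (see~\cite{KW}). The new ingredients are the potential for the small
game, and the rule by which points enter it.

\medskip
Let $X_k$ be a sum of $k$ independent uniform signs, and let $\mathcal N$ be a
standard normal variable. The only result that we use without proof is the
following classical estimate.

\begin{theorem}[Moderate deviations; Chapter VII of \cite{Feller}]\label{thm:cramer}
As $k\to\infty$, we have $\Pr[X_k\ge x\sqrt k]=(1+o(1))\Pr[\mathcal N\ge x]$,
uniformly for $0\le x\le2k^{1/8}$.
\end{theorem}

We allow Breaker's strategies to \emph{pass}. This loses no generality. Breaker
follows the strategy in an imagined game. Whenever it passes, or asks for a point
that he already holds, he takes an arbitrary free point. His real points then
include his imagined points, so no real lead exceeds the imagined one.

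\section{Results and organisation}

We now state our results formally.

\subsection*{3.A\quad Results for Maker}
In Section~\ref{sec:maker} we prove a lower bound in terms of the average degree.

\begin{restatable}{theorem}{thmmaker}\label{thm:maker}
Let $H$ be almost disjoint and $k$-uniform, where $k$ exceeds a suitable absolute
constant. If the average degree $\bar r=k|\F|/|V|$ satisfies
$0\le\ln\bar r\le k^{1/4}$, then $S(H)\ge\sqrt{2k\ln\bar r}-3\sqrt k$.
\end{restatable}

\subsection*{3.B\quad Results for Breaker}
In Section~\ref{sec:breaker} we prove an upper bound in terms of the maximum
degree. It requires neither uniformity nor regularity.

\begin{restatable}{theorem}{thmbreaker}\label{thm:breaker}
Let $H$ be almost disjoint, with at most $k$ points on each line and at most
$r\ge1$ lines through each point. If $k\ge\ln^4n$, then
$S(H)\le\sqrt{2k\ln(r\ln^2n)}+O(\sqrt k)$.
\end{restatable}

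\subsection*{3.C\quad Results for regular boards and graphs}
In Section~\ref{sec:regular} we combine the two bounds. This solves
Problem~\ref{prob:surplus} whenever $k\ge\ln^4n$ and $r=(\ln n)^{\omega(1)}$.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $H$ be almost disjoint, $k$-uniform and $r$-regular, with $r\ge2$ and
$k\ge\ln^4n$. Then
\[
S(H)=\sqrt{2k\ln r}\pm
O\Bigl(\sqrt k\,\Bigl(1+\frac{\ln\ln n}{\sqrt{\ln r}}\Bigr)\Bigr).
\]
\end{restatable}

\begin{restatable}{corollary}{corboards}\label{cor:boards}
The surplus is
\begin{enumerate}
\item $\sqrt{2q\ln q}\pm O(\sqrt q)$ for every projective plane of order $q$;
\item $\sqrt{2\alpha q\ln q}\pm O_\alpha(\sqrt q)$ for the lines of $\mathbb F_q^2$
in any $\lceil q^\alpha\rceil$ directions, for fixed $0<\alpha\le1$;
\item $\Theta(\sqrt{k\ln d})$ for the axis-parallel lines of $[k]^d$, for large
$k$ and $\ln k\le d\le k^{1/5}$.
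\end{enumerate}
\end{restatable}

\begin{restatable}{corollary}{corgraphs}\label{cor:graphs}
Let $G$ be a simple graph with $N\ge3$ vertices and maximum degree
$d\ge16\ln^4N$. The degree game on $G$ has surplus $O(\sqrt{d\ln\ln N})$. In
particular, Breaker can claim $\deg(v)/2-O(\sqrt{d\ln\ln N})$ edges at every
vertex $v$.
\end{restatable}

\section{Results for Maker}\label{sec:maker}

Maker scores a position by completing it at random. The score of a line is a
function of its lead with bounded second derivative. This limits the damage that
Breaker can do by replying on a line through Maker's last point.

\begin{lemma}\label{lem:maker}
Let $H$ be almost disjoint and $k$-uniform, with average degree $\bar r$. If
$\Pr[X_k\ge t]>1/\bar r$, then Maker can force a final lead greater than
$t-\sqrt k$ on some line.
\end{lemma}

\begin{proof}
Let $\psi(x)=\max\{0,x-t+\sqrt k\}^2$. In a given position, set $s_p=1$ for Maker's
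points and $s_p=-1$ for Breaker's points. For the free points, let the $s_p$ be
independent uniform signs. Define
\[
F=\sum_{a\in\F}\psi\Bigl(\sum_{p\in a}s_p\Bigr),\qquad
\Psi=\mathbb E[F],\qquad W(p)=\mathbb E[s_pF]\ \text{ for free }p.
\]
Since $\psi$ is non-decreasing, $W(p)\ge0$. At the start of the game,
$\Psi\ge|\F|\cdot k\cdot\Pr[X_k\ge t]>|V|$.

Maker always claims a free point $v$ that maximises $W$. Suppose that Breaker
replies with $u$. In the position before these two moves we have, for
$i,j\in\{-1,1\}$,
\[
\mathbb E[F\mid s_v=i,\ s_u=j]=\Psi+iW(v)+jW(u)+ij\,\mathbb E[s_us_vF].
\]
Only a line through both $u$ and $v$ contributes to $\mathbb E[s_us_vF]$, and there
is at most one such line. Its contribution is an average of values
$\frac14(\psi(x+2)-2\psi(x)+\psi(x-2))$. Each of these is at most $2$, because
$\psi'$ is $2$-Lipschitz. Taking $i=1$ and $j=-1$, we see that the round changes
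$\Psi$ by at least $W(v)-W(u)-2\ge-2$.

There are at most $|V|/2$ full rounds, and a last unanswered move of Maker does not
decrease $\Psi$. So $\Psi>0$ at the end, and some line has lead greater than
$t-\sqrt k$.
\end{proof}

\thmmaker*

\begin{proof}
Let $x=\sqrt{2\ln\bar r}-2$. If $x<1$, then the claimed bound is negative and
there is nothing to prove. Otherwise $1\le x\le2k^{1/8}$ and
$(x+1)^2/2\le\ln\bar r-5/2$. For large $k$, Theorem~\ref{thm:cramer} gives
\[
\Pr[X_k\ge x\sqrt k]\ \ge\ \frac12\Pr[x\le\mathcal N\le x+1]
\ \ge\ \frac{\e^{-(x+1)^2/2}}{2\sqrt{2\pi}}
\ \ge\ \frac{\e^{5/2}}{2\sqrt{2\pi}}\cdot\frac1{\bar r}\ >\ \frac1{\bar r}.
\]
We apply Lemma~\ref{lem:maker} with $t=x\sqrt k$.
\end{proof}

\section{Results for Breaker}\label{sec:breaker}

Let $H$ be as in Theorem~\ref{thm:breaker}. Since $S(H)\le n$, we may assume that
$n$ exceeds a large absolute constant. We may also assume that $k,r\le n$. We fix
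the parameters
\begin{gather*}
\lambda=\ln n,\qquad m=\lceil\lambda\rceil,\qquad D=k/\lambda^2,\qquad
\Lambda=\e^3r\lambda^2,\qquad h=\bigl\lceil\sqrt{2k\ln\Lambda}\,\bigr\rceil,\\
\eta=h/k,\qquad \eps=\lambda^2/(10\sqrt k),\qquad \ell=6\lambda,\qquad
J=\lceil\log_2n\rceil.
\end{gather*}
We have $\ln\Lambda=O(\lambda)$, and thus $\eta=O(\sqrt{\lambda/k})$. Since
$k\ge\lambda^4$ and $n$ is large, it follows that
\begin{equation}\label{eq:small}
m\eta\le\tfrac12,\qquad k\eta^3+2m\eta^2\le1,\qquad m\le D,\qquad
\eps\le\tfrac1{10}.
\end{equation}

\subsection{Strategy overview}

Breaker keeps two \emph{accounts}, the outer and the inner account. In each of
them he moves first. He claims a point $u$ of maximum weight, which stays
\emph{open} until a point $v$ of Maker is assigned to the same account. The pair
$(u,v)$ is then \emph{booked}, and the weights of that account are updated. The
strategy has three parts:
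\begin{itemize}
\item In the \emph{outer account}, a line becomes \emph{hot} when its lead reaches
$h$. The threshold $h$ is too low for Breaker to prevent this. He only ensures that
every line meets at most $D$ other hot lines.
\item A hot line takes ownership of its free points, and these are played in the
\emph{inner account}. A line may own up to $k$ points, but at most $D$ of its
points are owned by other lines. Breaker keeps all leads in this account at
$O(\lambda\sqrt D)=O(\sqrt k)$.
\item Breaker needs a spare move to stay first when points enter the inner
account. The \emph{release rule} obtains this move by leaving one of Maker's points
unbooked. It ensures that such points do not pile up on any line.
\end{itemize}

The simplest way to protect a hot line is to answer each of its points inside the
same line. This may cost a crossing line all $D$ of its shared points. Breaker
could then afford only about $\sqrt k$ such points, and $\ln r$ would become
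$\ln(r\sqrt k)$ in the bound. We therefore let him answer on any hot line. The
weight of a hot line rises steeply with its lead, but it is almost flat near the
currently largest lead. Thus Maker gains nothing from the curvature of the
potential at the top. A move further down is either wasteful, or it is worthwhile
only through the weight of the crossing lines. In the latter case, the crossing
lines pay for the curvature, at a cost of $O(\eps)$ per shared point.

\subsection{Formal strategy definition}

\begin{definition}
Initially, every line is \emph{cold}, and every point is \emph{outer} and has no
owner. When a line becomes hot, it becomes the \emph{owner} of all its free points
that have no owner yet. Lines that become hot simultaneously are handled in any
order. We write $o(p)$ for the owner of $p$. A point $p$ is \emph{foreign} to a
line $b$ if $p\in b$ and $p$ has an owner other than $b$. At a \emph{release},
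every free point that has an owner becomes \emph{inner} and ceases to be outer.
\end{definition}

\begin{definition}[Outer account]
A \emph{bundle} is a set $T$ of $m$ lines that all meet one line outside $T$. Every
bundle has a weight $w_T$, initially $1$. Every line $a$ has a counter $x_a$,
initially $0$. Let $\mu_T(p)$ be the number of currently cold lines of $T$ that
contain $p$, and let
\[
\Wout(p)=\sum_Tw_T\,\mu_T(p).
\]
To \emph{book} $(u,v)$, we do the following, in this order:
\begin{itemize}
\item Multiply every $w_T$ by $(1+\eta\mu_T(v))(1-\eta\mu_T(u))$.
\item For every cold line $a$, add $1$ to $x_a$ if $v\in a$, and subtract $1$ if
$u\in a$.
\item Declare every cold line with $x_a=h$ hot. It stays hot forever.
\end{itemize}
\end{definition}

For the inner account we use the functions
\[
\varphi(t)=\ln(1+\e^t),\qquad \sigma(t)=\varphi'(t)=\frac{\e^t}{1+\e^t},\qquad
\tau(t)=1-\sigma(t).
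\]

\begin{definition}[Inner account]
Every line $a$ has a weight $y_a$, initially $1$, and a counter $z_a$, initially
$0$. Initially all lines are \emph{active}. For each \emph{level}
$j\in\{0,\dots,J\}$, let
\[
t_{j,a}=\eps z_a-7\ell j,\qquad \kappa_j=\frac{2^j}{4n},\qquad
P_j=\sum_{a\text{ active}}\varphi(t_{j,a}),\qquad R_j=\exp(\kappa_jP_j).
\]
The weight of an inner point $p$ is $\Win(p)=Y(p)+Z(p)$, where
\[
Y(p)=\sum_{b:\ p\text{ foreign to }b}y_b,\qquad
Z(p)=\sum_{j=0}^J\kappa_jR_j\,\sigma(t_{j,o(p)}).
\]
To \emph{book} $(u,v)$, we do the following:
\begin{itemize}
\item Add $1$ to $z_{o(v)}$, and subtract $1$ from $z_{o(u)}$.
\item Multiply $y_b$ by $1+\eps-3\eps^2$ for every line $b$ to which $v$ is foreign.
\item Multiply $y_b$ by $1-\eps-3\eps^2$ for every line $b$ to which $u$ is foreign.
\end{itemize}
\end{definition}

\begin{definition}[Moves]
In an \emph{outer move}, Breaker claims a free outer point that maximises $\Wout$.
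In an \emph{inner move}, he first deactivates every line $a$ with $z_a>0$ that owns
no free inner point. He then claims a free inner point that maximises $\Win$. In
both cases he passes if there is no such point. The claimed point becomes the open
point of its account. A previous open point of that account which is still
unbooked is never booked.
\end{definition}

A line receives all its points at one moment, and those that become inner do so at
one release. If $z_a>0$, then this release has already happened. So a deactivated
line never owns a free inner point again, and its counter never changes again.

\begin{definition}[Release rule]
Every line $b$ has a weight $g_b$, initially $1$. There is also a \emph{credit} $c$,
initially $1$. For a point $p$ with an owner, let $G(p)$ be the sum of $g_b$ over
the lines $b$ to which $p$ is foreign.
\end{definition}

\subparagraph{The strategy.}
Breaker answers Maker's first point with an outer move. He treats each later point
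$v$ of Maker by the first of these rules that applies.
\begin{enumerate}
\item \emph{The point $v$ is inner.} Book it in the inner account, together with
the open inner point. Make an inner move.
\item \emph{The point $v$ has no owner.} Book it in the outer account, together
with the open outer point. Make an outer move.
\item \emph{We have $G(v)>c$.} We call this a \emph{wait}. Add $\eps G(v)$ to $c$.
Then multiply $g_b$ by $1-\eps$ for every line $b$ to which $v$ is foreign. Book
$v$ in the outer account, together with the open outer point. Make an outer move.
\item \emph{We have $G(v)\le c$.} We call $v$ a \emph{release point}, and we do not
book it. Double $g_b$ for every line $b$ to which $v$ is foreign, and set $c=1$.
Perform a release. Make an inner move.
\end{enumerate}

\begin{observation}\label{obs:first}
Whenever a point $v$ is booked, its account has an open point $u$. The weights of
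this account have not changed since $u$ was chosen, and the weight of $v$ is at
most the weight of $u$.
\end{observation}

\begin{proof}
Consider Breaker's latest move or pass in this account. It exists, because the
game starts with an outer move and each release is followed by an inner move.
Every booking is followed by a move in the same account, so the weights have not
changed since then. The set of free outer points never grows, and the set of free
inner points grows only at a release. Hence $v$ was available for this latest move.
So Breaker did not pass, and he chose a point of at least the same weight.
\end{proof}

\subsection{Proving correctness}

We analyse the three parts in turn, beginning with the outer account.

\begin{lemma}\label{lem:outer}
Every line meets at most $D$ other hot lines. Hence, over the whole game, at most
$D$ points are foreign to any given line.
\end{lemma}

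\begin{proof}
All weights $w_T$ stay positive, by~\eqref{eq:small}. Booking $(u,v)$ increases
$\sum_Tw_T$ by at most $\eta(\Wout(v)-\Wout(u))$, which is non-positive by
Observation~\ref{obs:first}. Each line meets at most $kr$ others, so at all times
\begin{equation}\label{eq:outer}
\sum_Tw_T\le n\binom{kr}{m}\le n\Bigl(\frac{\e kr}{m}\Bigr)^m.
\end{equation}

Consider a bundle $T$ whose lines are all hot. For a point $p$ booked in the outer
account, let $\mu_p$ be the value of $\mu_T(p)$ used in its booking. Let $s_p=1$ if
$p$ is Maker's, and $s_p=-1$ otherwise. Then
\[
\ln w_T=\sum_p\ln(1+\eta s_p\mu_p),\qquad
\sum_ps_p\mu_p=\sum_{a\in T}x_a=mh.
\]
For the at most $mk$ points with $\mu_p=1$, we use
$\ln(1+x)\ge x-x^2/2-|x|^3$. For the points with $\mu_p\ge2$, we use
$\ln(1+x)\ge x-x^2$. Both inequalities hold for $|x|\le1/2$. Since two lines of $T$
share at most one point,
\[
\sum_{p:\ \mu_p\ge2}\mu_p^2\le2\sum_p\mu_p(\mu_p-1)\le2m^2.
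\]
Using $\eta=h/k$ and~\eqref{eq:small}, we obtain
\[
\ln w_T\ge m\Bigl(\eta h-\frac{k\eta^2}2-k\eta^3-2m\eta^2\Bigr)
\ge m\Bigl(\frac{h^2}{2k}-1\Bigr)\ge m\ln(\Lambda/\e).
\]

Now let a line meet $\nu$ other hot lines. If $\nu<m$, then $\nu\le D$. Otherwise
these lines form $\binom\nu m\ge(\nu/m)^m$ bundles, each of weight at least
$(\Lambda/\e)^m$. By~\eqref{eq:outer},
\[
\nu\le\frac{\e^2n^{1/m}kr}\Lambda\le\frac{\e^3kr}\Lambda=D.
\]
The second statement follows because every other hot line owns at most one point
of the given line.
\end{proof}

Next we turn to the inner account. We define
\[
\Phi=\sum_{b\in\F}y_b+\sum_{j=0}^JR_j,\qquad
\Theta=\sum_{j=0}^J\kappa_jR_j,\qquad \xi=(J+1)n^3.
\]
We will show that $\Phi\le\e^\ell=n^6$ throughout the game. Note that
$\kappa_j\le1$ for all $j$, that $\kappa_J\ge1/4$, and that $Z(p)\le\Theta$ for all
$p$. The following lemma is the key step. It says that Breaker can always find a
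point whose weight is at least about $\Theta$.

\begin{lemma}\label{lem:top}
Suppose that $\Phi\le n^6$ when Breaker chooses $u$ in an inner move. Then
$\Win(u)\ge\Theta-\xi$.
\end{lemma}

\begin{proof}
Let $a^*$ be an active line with the largest counter. Call level $j$
\emph{saturated} if $t_{j,a^*}>\ell$.

\textbf{First, we show that $R_j\le n^3$ if level $j$ is not saturated.}
In this case $t_{j,a}\le\ell$ for all active lines $a$. If $j=0$, then
$P_0\le n\varphi(\ell)\le2n\ell$, and so $R_0\le\e^{\ell/2}=n^3$.

Let $j\ge1$. The function $\ln\varphi$ is concave, because the inequality
$\varphi\varphi''\le(\varphi')^2$ simplifies to $\ln(1+\e^t)\le\e^t$. Hence
$\varphi(t)/\varphi(t+7\ell)$ is non-decreasing in $t$. For $t\le\ell$, this ratio
is at most $\varphi(\ell)/\varphi(8\ell)\le1/4$. As $t_{j-1,a}=t_{j,a}+7\ell$, we
get $P_j\le P_{j-1}/4$. Since $\kappa_j=2\kappa_{j-1}$, it follows that
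$R_j\le\sqrt{R_{j-1}}\le n^3$.

\textbf{Next, we find a point of large weight.}
If no level is saturated, then $\Theta\le\xi$ and the lemma is trivial. Otherwise
$z_{a^*}>0$. Since $a^*$ has not been deactivated, it owns a free inner point $p$.
For a saturated level $j$ we have $R_j\,\tau(t_{j,a^*})\le n^6\e^{-\ell}=1$. For
any other level, this product is at most $n^3$. Thus
\[
\Theta-Z(p)=\sum_{j=0}^J\kappa_jR_j\,\tau(t_{j,a^*})\le\xi,
\]
and $\Win(u)\ge\Win(p)\ge Z(p)\ge\Theta-\xi$.
\end{proof}

\begin{lemma}\label{lem:step}
If $\Phi\le n^6$ before an inner booking, then this booking increases $\Phi$ by at
most $\xi$.
\end{lemma}

\begin{proof}
Let $(u,v)$ be the booked pair. All quantities refer to the state before the
booking. By Observation~\ref{obs:first}, this is also the state in which $u$ was
chosen, and $\gamma:=\Win(u)-\Win(v)\ge0$.

\emph{The change in one level.}
Fix $j$, and write $\tau_u=\tau(t_{j,o(u)})$ and $\tau_v=\tau(t_{j,o(v)})$. For
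$|s|\le\eps$ we have $0\le\varphi''(t+s)\le\tau(t+s)\le2\tau(t)$. By Taylor's
theorem, the booking changes $P_j$ by
\[
\delta=\eps(\tau_u-\tau_v)+\rho,\qquad\text{where }
0\le\rho\le\eps^2(\tau_u+\tau_v).
\]
This also holds if $o(u)=o(v)$, with $\delta=\rho=0$. Since $\eps\le1/10$, we have
both $|\delta|\le1.2\,\eps$ and $|\delta|\le1.1\,\eps(\tau_u+\tau_v)$. Therefore
$\delta^2\le2\eps^2(\tau_u+\tau_v)$. We use $\e^x\le1+x+x^2$ for $|x|\le1$, and
$\kappa_j\le1$, to see that $R_j$ increases by at most
\[
\kappa_jR_j(\delta+\delta^2)\le
\kappa_jR_j\bigl(\eps(\tau_u-\tau_v)+3\eps^2(\tau_u+\tau_v)\bigr).
\]

\emph{The change in all levels.}
Summing over $j$, we find that $\sum_jR_j$ increases by at most
\[
\eps\bigl(Z(v)-Z(u)\bigr)+3\eps^2\bigl((\Theta-Z(u))+(\Theta-Z(v))\bigr).
\]
Lemma~\ref{lem:top} gives $\Theta-Z(u)\le\xi+Y(u)$ and
$\Theta-Z(v)\le\xi+\gamma+Y(v)$. So the increase is at most
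\begin{equation}\label{eq:levels}
\eps\bigl(Z(v)-Z(u)\bigr)+3\eps^2\bigl(2\xi+\gamma+Y(u)+Y(v)\bigr).
\end{equation}

\emph{The change in the line weights.}
If both $u$ and $v$ are foreign to a line, then the product of its two factors has
a negative cross term. Hence $\sum_by_b$ increases by at most
\begin{equation}\label{eq:weights}
\eps\bigl(Y(v)-Y(u)\bigr)-3\eps^2\bigl(Y(u)+Y(v)\bigr).
\end{equation}
The sum of~\eqref{eq:levels} and~\eqref{eq:weights} is
$-\eps\gamma+3\eps^2\gamma+6\eps^2\xi$, which is at most $\xi$.
\end{proof}

\begin{corollary}\label{cor:inner}
At all times, the points booked in the inner account contribute at most
$O(\lambda^2/\eps+\eps D)$ to the lead of any line.
\end{corollary}

\begin{proof}
Initially $\kappa_jP_j\le2^j\e^{-7\ell j}/4\le1/4$ for all $j$, so
$\Phi\le n+2(J+1)$. Deactivating a line only decreases $\Phi$. There are at most
$n$ bookings, and $n+2(J+1)+n\xi\le n^6$. By Lemma~\ref{lem:step} and induction,
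$\Phi\le n^6=\e^\ell$ at all times.

Fix a line $a$. The booked points that it owns contribute $z_a$. While $a$ is
active, we have $t_{J,a}\le P_J\le\ell/\kappa_J\le4\ell$, and thus
$z_a\le(7J+4)\ell/\eps$. Afterwards $z_a$ does not change.

The other booked points of $a$ are foreign to it. Say that $i$ of them are Maker's
and $i'$ are Breaker's. By Lemma~\ref{lem:outer}, $i+i'\le D$. Since
$\ln(1\pm\eps-3\eps^2)\ge\pm\eps-5\eps^2$, we have
\[
\eps(i-i')-5\eps^2D\le\ln y_a\le\ell.
\]
So $i-i'\le\ell/\eps+5\eps D$, and we add the two contributions.
\end{proof}

It remains to show that releases come quickly and are well spread.

\begin{lemma}\label{lem:release}
Any period without a release contains $O(\lambda/\eps)$ waits. Every line contains
$O(\lambda+\eps D)$ release points.
\end{lemma}

\begin{proof}
The quantity $c+\sum_bg_b$ starts at $1+|\F|$. A wait does not change it. A release
increases it by $G(v)+1-c\le1$. There are at most $|V|$ releases, so this quantity
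never exceeds $n+1$.

We always have $c\ge1$, and a wait multiplies $c$ by more than $1+\eps$. So a period
without a release contains at most $\ln(n+1)/\ln(1+\eps)=O(\lambda/\eps)$ waits.

Fix a line $b$. It owns at most one release point, since that release makes all its
remaining free points inner. Suppose that $i$ release points are foreign to $b$. By
Lemma~\ref{lem:outer}, at most $D$ waits affect $g_b$. Thus
$2^i(1-\eps)^D\le g_b\le n+1$, which gives $i=O(\lambda+\eps D)$.
\end{proof}

We can now add up the contributions.

\thmbreaker*

\begin{proof}
Fix a line $a$ and a moment of the game. Each point of Maker is his first point, a
release point, or a booked point. We ignore Breaker's unbooked points, as they
only reduce the lead. The lead of $a$ is then at most the sum of the following.
\begin{itemize}
\item Maker's first point contributes at most $1$.
\item The outer bookings up to and including the one that makes $a$ hot (or all of
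them, if $a$ is still cold) contribute $x_a\le h$.
\item Consider a point of Maker on $a$ in a later outer booking. It was free when
$a$ became hot, so it has an owner and it caused a wait. The first release after
$a$ became hot makes all free points of $a$ inner. So these waits lie in one period
without a release. By Lemma~\ref{lem:release}, there are $O(\lambda/\eps)$ of them.
\item The release points contribute $O(\lambda+\eps D)$, by Lemma~\ref{lem:release}.
\item The inner bookings contribute $O(\lambda^2/\eps+\eps D)$, by
Corollary~\ref{cor:inner}.
\end{itemize}
We have $\lambda^2/\eps=10\sqrt k$ and $\eps D=\sqrt k/10$. So the lead is at most
$h+O(\sqrt k)$. Finally, $h\le\sqrt{2k\ln(r\lambda^2)}+\sqrt{6k}+1$.
\end{proof}

\section{Results for regular boards and graphs}\label{sec:regular}

On a regular board the average and the maximum degree coincide, and our two bounds
meet.

\thmmain*

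\begin{proof}
We have $\ln r\le\ln n\le k^{1/4}$. For large $k$, Theorem~\ref{thm:maker} gives the
lower bound. For bounded $k$, the degree $r$ is bounded as well, and the lower
bound is trivial. The upper bound follows from Theorem~\ref{thm:breaker} and the
inequality
\[
\sqrt{\ln r+2\ln\ln n}\le\sqrt{\ln r}+\frac{\ln\ln n}{\sqrt{\ln r}}.\qedhere
\]
\end{proof}

\corboards*

\begin{proof}
All three boards are almost disjoint, uniform and regular, and we may assume that
$q$ and $k$ are large. For the projective plane, $k=r=q+1$ and $n=O(q^2)$. For the
second board, $k=q$, $r=\lceil q^\alpha\rceil$ and $n=O(q^2)$. In both cases
$\ln\ln n=o(\sqrt{\ln r})$, and we apply Theorem~\ref{thm:main}.

For the third board, $r=d$ and $\ln n=O(d\ln k)$. The bounds on $d$ give
$k\ge\ln^4n$ and $\ln(r\ln^2n)=O(\ln d)$. As $d$ is large,
Theorems~\ref{thm:maker} and~\ref{thm:breaker} both give the order
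$\sqrt{k\ln d}$.
\end{proof}

\corgraphs*

\begin{proof}
Two stars share at most one edge, and every edge lies in two stars. Moreover
$n=N+|E(G)|\le N^2$, so $d\ge\ln^4n$. We apply Theorem~\ref{thm:breaker} with $k=d$
and $r=2$. If the final lead at $v$ is at most $s$, then Breaker holds at least
$(\deg(v)-s)/2$ edges at $v$.
\end{proof}

\end{document}
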